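\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bneg}{\mathfrak{b}}
\newcommand{\nneg}{\mathfrak{n}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ow}{\mathcal{O}}
\newcommand{\lop}[1]{\mathfrak{L}(#1)}
\newcommand{\bil}[2]{\langle #1 \,|\, #2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Frobenius manifolds and Slodowy slices]
{Frobenius manifolds from principal Slodowy slices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the principal Slodowy slice of a simple Lie algebra is a polynomial Frobenius manifold, whose metrics are those of the dispersionless Drinfeld--Sokolov brackets. The WDVV equations are obtained from the exactness of a family of one-forms.
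\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a new proof of the main theorem of Dinar \cite{Dinar}, which attaches a polynomial Frobenius manifold to the principal classical $W$-algebra of a simple Lie algebra.

A Frobenius manifold carries a flat metric and a compatible multiplication of tangent vectors \cite{DuRev}. In flat coordinates both are encoded by a potential, which is a quasihomogeneous solution of the Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations. The manifold is called polynomial when the potential is a polynomial.

Let $\g$ be a complex simple Lie algebra with Coxeter number $\kappa+1$, and let $\{e,h,f\}$ be an $sl_2$-triple in which $e$ is a \textbf{principal nilpotent element}. Fix a nonzero $a\in\g$ with $[h,a]=-2\kappa a$.

\begin{thm}\label{main}
The \textbf{Slodowy slice}
\[
Q'=e+\ker\ad f
\]
is a polynomial Frobenius manifold of degree $\frac{\kappa-1}{\kappa+1}$, with the constant vector field $a$ as unit. This structure is natural in the following sense. The Drinfeld--Sokolov bihamiltonian structure on the loop space of $Q'$ admits a dispersionless limit, and the two metrics of the limit are the flat metric and the intersection form of the Frobenius manifold.
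\end{thm}

The proof takes place near the \textbf{cyclic element} $y=e+a$. This element lies on $Q'$, and its centralizer $\h'$ is the \textbf{opposite Cartan subalgebra}. One can choose basic invariant polynomials $t^i$ of $\g$ whose weighted Taylor expansions on $\h'$ at $y$ begin with
\[
\mathrm{const}+u^i+\Phi^i(u),
\]
where the $u^i$ are affine coordinates. Our main idea is to consider the one-forms
\[
\omega^{ij}=\bil{\nabla t^i}{\dd\nabla t^j}
\]
on $\g$. A comparison of weights shows that they are exact, with a derivative of $\Phi^j$ as primitive (Proposition \ref{key}). Evaluating this identity on the radial vector field shows that the $\Phi^j$ are, up to constants, the derivatives of one polynomial $F$. The lowest term of the equation $\dd\omega^{ij}=0$ is the WDVV system for $F$. The same forms are the coefficients of the dispersionless Drinfeld--Sokolov bracket (Proposition \ref{limit}), and this gives naturality. Apart from the construction of those brackets, we quote only Kostant's classical results in Theorem \ref{kostant}.

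Two proofs of Theorem \ref{main} precede ours. The first identifies $Q'$ with the orbit space of the Weyl group. It uses the flat metric of Saito, Yano and Sekiguchi \cite{SYS,Saito} and the Frobenius structure that Dubrovin built from it \cite{DCG}. Dubrovin, Liu and Zhang \cite{DLZ} compared this structure with the Drinfeld--Sokolov brackets through the Miura map. The second is the proof in \cite{Dinar}, which analyses the brackets by gauge fixing and Dirac reduction. Both proofs produce a flat pencil of metrics, show that the first metric is nondegenerate and has polynomial flat coordinates, and then reconstruct the potential from the pencil as in \cite{DCG,DFP}. The constructions for complex reflection groups in \cite{KMS,KoMS} also start from a flat connection on the orbit space. The proof below needs no connection, no curvature identity and no reconstruction theorem.

The closest work in method is that of Satake \cite{Satake} and of Konishi and Minabe \cite{KM}. The weighted Taylor expansion at a regular eigenvector and the invariants $t^i$, called \emph{good basic invariants}, are due to Satake. Lemma \ref{weights} and Proposition \ref{good} are Lie algebra versions of his statements, and we include their proofs. These authors show that good invariants are flat for the previously constructed structures, and they express the metric, the multiplication and the potential by Taylor coefficients. Thus neither our coordinates nor the resulting formula for $F$ is new. What we add is a direct proof that this formula solves the WDVV equations, which turns it into an existence proof, together with a short computation of the dispersionless limit.

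\section{Preliminaries}

\subsection{Frobenius manifolds and dispersionless limits}

We sum over an index that occurs as both an upper and a lower index. The rank $r$ is never summed over, and the subscripts of the numbers $\eta_i$, $d_i$, $\mu_i$ introduced below do not count for this rule.

Let $M$ be an affine space with polynomial coordinates $t^1,\dots,t^r$, and put $\partial_i=\partial/\partial t^i$. A \textbf{polynomial Frobenius structure of degree} $d$ on $M$, with flat coordinates $t^i$, is given by a polynomial $F(t)$ with the following properties \cite{DuRev}.
\begin{enumerate}
\item[(F1)] The matrix $A_{ij}=\partial_r\partial_i\partial_jF$ is constant and invertible. We write $A^{ij}$ for its inverse and put $\partial^i=A^{ij}\partial_j$.
\item[(F2)] The WDVV equations hold:
\[
(\partial_k\partial^n\partial^iF)(\partial_l\partial_n\partial^jF)
=(\partial_l\partial^n\partial^iF)(\partial_k\partial_n\partial^jF).
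\]
\item[(F3)] $EF=(3-d)F$ for a vector field $E=\sum_i\nu_it^i\partial_i$ with constant $\nu_i$ and $\nu_r=1$.
\end{enumerate}
The \textbf{flat metric} is $A^{ij}$, the unit is $\partial_r$, and the \textbf{intersection form} is $E(\partial^i\partial^jF)$.

Write $\lop M$ for the space of smooth loops $t(x)$ in $M$. A local Poisson bracket on $\lop M$ depending on a parameter $\eps$ admits a \textbf{dispersionless limit} if, for all test functions $\varphi(x)$ and $\psi(x)$,
\begin{equation}\label{hydro}
\Big\{\int\varphi\, t^i\dd x,\int\psi\, t^j\dd x\Big\}
=\int\varphi\,\big(g^{ij}(t)\psi_x+\Gamma^{ij}_k(t)t^k_x\psi\big)\dd x+O(\eps).
\end{equation}
We call $g^{ij}$ the metric of the limit.

\subsection{The Slodowy slice and the opposite Cartan subalgebra}

Let $G$ be the adjoint group of $\g$, and let $\bil{\cdot}{\cdot}$ be any nonzero invariant form. Write $\g_i$ for the $i$-eigenspace of $\ad h$, and put
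\[
\bneg=\bigoplus_{i\le0}\g_i,\qquad \nneg=\bigoplus_{i<0}\g_i,\qquad \g^f=\ker\ad f.
\]
The lowest eigenspace is $\g_{-2\kappa}=\C a$, so $[\nneg,a]=0$. The exponents of $\g$ are $1=\eta_1\le\dots\le\eta_r=\kappa$, and $\eta_i<\kappa$ for $i<r$. We set
\[
N=\kappa+1,\qquad d_i=\eta_i+1,\qquad \mu_i=\eta_i/N.
\]

\begin{thm}[Kostant \cite{K59,K63}]\label{kostant}
\leavevmode
\begin{enumerate}
\item[(a)] The space $\g^f$ has a basis whose $i$-th vector lies in $\g_{-2\eta_i}$. The element $y=e+a$ is regular semisimple.
\item[(b)] The ring $\C[\g]^G$ is freely generated by homogeneous polynomials of degrees $d_1,\dots,d_r$, and restriction to $Q'$ is an isomorphism $\C[\g]^G\to\C[Q']$.
\item[(c)] $\g=\g^f\oplus[\g,q]$ for every $q\in Q'$.
\end{enumerate}
\end{thm}

Generators as in (b) are called \textbf{basic invariants}. They are global coordinates on $Q'$.

\begin{lem}\label{shift}
Basic invariants $P^1,\dots,P^r$ satisfy $P^r(y)\neq0$. If they are \textbf{normalized} by $P^r(y)=1$, then $P^i(y)=\delta^i_r$ and
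\[
P^i(q+\lambda a)=P^i(q)+\lambda\delta^i_r\qquad(q\in Q',\ \lambda\in\C).
\]
\end{lem}

\begin{proof}
Let $z^j$ be the coordinates on $Q'$ given by the basis in Theorem \ref{kostant}(a), with $a$ as last vector. The map $\exp(s(2-\ad h))$ fixes $e$, multiplies $z^j$ by $\exp(2sd_j)$, and multiplies $P^i$ by $\exp(2sd_i)$. So $P^i|_{Q'}$ has weight $d_i$ when $z^j$ is given weight $d_j$. It follows that $P^i(e)=0$ and that $\partial P^i/\partial z^r=c\,\delta^i_r$ for a constant $c$. Thus $c=P^r(y)$, and $c\ne0$ because the $P^i$ are coordinates.
\end{proof}

The gradient $\nabla P:\g\to\g$ of an invariant polynomial is $G$-equivariant, so $[q,\nabla P(q)]=0$. For regular semisimple $q$, the vector $\nabla P(q)$ therefore lies in the Cartan subalgebra containing $q$. By density, the gradients of any two invariants commute at every point, and $\nabla P$ maps $\h'=\ker\ad y$ into itself.

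Fix normalized basic invariants $P^i$. The vectors $y^i=\nabla P^i(y)$ are independent by Theorem \ref{kostant}(b), so they form a basis of $\h'$. Hence the matrix
\[
A^{ij}=\bil{y^i}{y^j}
\]
is invertible, and the functions
\[
u^i(q)=\bil{y^i}{q-y}\qquad(q\in\h')
\]
are affine coordinates on $\h'$ centred at $y$. We give $u^i$ and $\dd u^i$ the \textbf{weight} $d_i$. The symbol $\Ow_m$ stands for a polynomial function or form in $u$ all of whose terms have weight at least $m$.

\begin{lem}\label{weights}
We have $A^{ij}=0$ unless $\eta_i+\eta_j=N$. If $P$ is a homogeneous invariant, then every monomial in $u$ occurring in $P|_{\h'}$ has weight congruent to $\deg P$ modulo $N$.
\end{lem}

\begin{proof}
Put $\zeta=\exp(2\pi\sqrt{-1}/N)$ and $w=\exp\big(\frac{\pi\sqrt{-1}}{N}\ad h\big)\in G$. Then $wy=\zeta y$, so
\[
wy^i=\nabla P^i(\zeta y)=\zeta^{\eta_i}y^i .
\]
The first claim follows because $w$ preserves the form and $0<\eta_i+\eta_j<2N$. The map $\sigma=\zeta w^{-1}$ preserves $\h'$ and fixes $y$. It satisfies $u^i\circ\sigma=\zeta^{d_i}u^i$ and $P\circ\sigma=\zeta^{\deg P}P$, which gives the second claim.
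\end{proof}

On polynomials in $u$ we write $\partial_i=\partial/\partial u^i$ and $\partial^i=A^{ij}\partial_j$. By the lemma,
\begin{equation}\label{lower}
\partial_i\text{ lowers weights by }d_i,\qquad
\partial^i\text{ lowers weights by }N+2-d_i.
\end{equation}

\section{Drinfeld--Sokolov reduction}

This section is needed only for the naturality statement in Theorem \ref{main}. We first recall the definition of the brackets \cite[\S6]{DS}, with the conventions of \cite{Dinar}. The pencil $\{\cdot,\cdot\}_\lambda=\{\cdot,\cdot\}_2+\lambda\{\cdot,\cdot\}_1$ on $\lop\g$ is
\begin{equation}\label{pencil}
\{\mathcal I,\mathcal J\}_\lambda(q)
=\frac1\eps\int\bil{\delta\mathcal I}{[\eps\partial_x+q+\lambda a,\,\delta\mathcal J]}\,\dd x,
\end{equation}
where $\delta$ denotes the variational gradient. Elements $s\in\lop\nneg$ act on $S=e+\lop\bneg$ by the gauge transformations
\[
\eps\partial_x+q\longmapsto\exp(\ad s)(\eps\partial_x+q).
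\]
For each $q\in S$, exactly one $s$ moves $q$ to a point $z(q)$ of $Q=\lop{Q'}$. Both $s$ and $z(q)$ are polynomial in $q,\eps q_x,\eps^2q_{xx},\dots$. To bracket two functionals on $Q$, one composes them with $z$, extends them from $S$ to $\lop\g$, applies \eqref{pencil} and restricts to $Q$. The result $\{\cdot,\cdot\}^Q_\lambda$ does not depend on the extensions. It is the Drinfeld--Sokolov bihamiltonian structure, and $\{\cdot,\cdot\}^Q_2$ is the \textbf{principal classical $W$-algebra}.

For normalized basic invariants $t^i$, define functions and one-forms on $\g$ by
\begin{equation}\label{forms}
g^{ij}=\bil{\nabla t^i}{\nabla t^j},\qquad
\omega^{ij}=\bil{\nabla t^i}{\dd\nabla t^j}.
\end{equation}
Since the $t^i$ are coordinates on $Q'$, the restrictions to $Q'$ can be written as $g^{ij}(t)$ and $\Gamma^{ij}_k(t)\,\dd t^k$, where $g^{ij}(t)$ and $\Gamma^{ij}_k(t)$ are polynomials.

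\begin{prop}\label{limit}
The bracket $\{\cdot,\cdot\}^Q_\lambda$ has the form \eqref{hydro}, with these polynomials $g^{ij}$ and $\Gamma^{ij}_k$ evaluated at $(t^1,\dots,t^{r-1},t^r+\lambda)$.
\end{prop}

\begin{proof}
First let $\lambda=0$. For $\eps=0$ a gauge transformation is a conjugation, so $t^i(z(q))=t^i(q)+O(\eps)$ on $S$. Extend the first term as the invariant polynomial $t^i$, and extend the remainder as any differential polynomial divisible by $\eps$. The two functionals in \eqref{hydro} then have gradients
\[
v=\varphi\,\nabla t^i(q)+\eps v_1,\qquad v'=\psi\,\nabla t^j(q)+\eps v_1',
\]
with $v_1,v_1'$ polynomial in $\eps$. The leading terms commute with $q$, so invariance of the form gives $\bil{v}{[q,v']}=\eps^2\bil{v_1}{[q,v_1']}$. Therefore \eqref{pencil} equals
\[
\int\bil{\varphi\,\nabla t^i(q)}{\partial_x(\psi\,\nabla t^j(q))}\,\dd x+O(\eps),
\]
which on $Q$ is \eqref{hydro}.

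The translation $q\mapsto q+\lambda a$ carries $\{\cdot,\cdot\}_\lambda$ to $\{\cdot,\cdot\}_2$. It preserves $S$ and $Q$, and it commutes with gauge transformations because $[\nneg,a]=0$. By Lemma \ref{shift} it acts on $Q$ by adding $\lambda$ to $t^r$. This gives the general case.
\end{proof}

\section{Some results from invariant theory}

We begin with Satake's choice of basic invariants \cite{Satake}.

\begin{prop}\label{good}
There are normalized basic invariants $t^i$ whose restrictions $T^i$ to $\h'$ have the form
\begin{equation}\label{taylor}
T^i=\delta^i_r+u^i+\Phi^i(u)+\Ow_{d_i+2N},
\end{equation}
where $\Phi^i$ has weight $d_i+N$.
\end{prop}

\begin{proof}
The constant and linear terms of $P^i|_{\h'}$ are $\delta^i_r+u^i$. Since $0<d_i\le N$, Lemma \ref{weights} gives
\[
P^i|_{\h'}=\delta^i_r+u^i+R^i(u)+\Ow_{d_i+N},
\]
where $R^i$ has weight $d_i$ and no linear terms. So $R^i$ involves only variables $u^j$ with $d_j<d_i$, and we can define $t^i=P^i-R^i(t)$ recursively. These are again basic invariants. By induction $T^j=u^j+\Ow_{d_j+N}$ whenever $d_j<d_i$, so $R^i(T)=R^i(u)+\Ow_{d_i+N}$. Hence $T^i=\delta^i_r+u^i+\Ow_{d_i+N}$, and Lemma \ref{weights} applied to $t^i$ gives \eqref{taylor}.
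\end{proof}

From now on we use these invariants in \eqref{forms}. The next lemma plays the role that Solomon's theorem on invariant forms \cite{Solomon} has for reflection groups.

\begin{lem}\label{basic}
The equality $\omega^{ij}=\Gamma^{ij}_k(t)\,\dd t^k$ holds on all of $\g$.
\end{lem}

\begin{proof}
Both sides are $G$-invariant polynomial forms, and they agree on vectors tangent to $Q'$. Both vanish on a vector $[b,q]$ tangent to the orbit of $q$. This is clear for the right side. For the left side, equivariance gives the value
\[
\bil{\nabla t^i}{[b,\nabla t^j]}=\bil{b}{[\nabla t^j,\nabla t^i]}=0.
\]
By Theorem \ref{kostant}(c), the two forms therefore agree at every point of $Q'$, and the set $G\cdot Q'$ is open. They agree on this set, hence everywhere.
\end{proof}

The following identity is the main step. Its right side is the differential of the function obtained by substituting $t$ for $u$ in $\partial^i\Phi^j$.

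\begin{prop}\label{key}
On $\g$ we have $\omega^{ij}=\dd\big((\partial^i\Phi^j)(t)\big)$.
\end{prop}

\begin{proof}
Put $m=\eta_i+\eta_j$. We compute the restriction of $\omega^{ij}$ to $\h'$ in two ways.

On $\h'$ the gradient $\nabla t^i$ takes values in $\h'$, so it equals $(\partial_nT^i)\,y^n$. The operator $\dd\partial_n$ kills the first two terms of \eqref{taylor}. Using \eqref{lower}, we get
\begin{equation}\label{first}
\omega^{ij}|_{\h'}=\partial^nT^i\,\dd\partial_nT^j=\dd\partial^i\Phi^j+\Ow_{m+N},
\end{equation}
and $\dd\partial^i\Phi^j$ has weight $d_i+(d_j+N)-(N+2)=m$.

On the other hand, $\omega^{ij}$ is homogeneous of degree $m$ under dilations of $\g$. By Lemma \ref{basic}, the form $\gamma=\Gamma^{ij}_k(u)\,\dd u^k$ therefore has weight $m$, and $\omega^{ij}|_{\h'}$ is obtained from $\gamma$ by substituting $T$ for $u$. We make this substitution in two steps.
\begin{enumerate}
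\item Replace $u^r$ by $u^r+1$. The result $\tilde\gamma$ is $\gamma$ plus terms of weight less than $m$.
\item Replace each $u^k$ by $T^k-\delta^k_r=u^k+\Ow_{d_k+N}$. This does not change the nonzero component of lowest weight of any form.
\end{enumerate}
By \eqref{first}, the outcome has no terms of weight less than $m$. So $\tilde\gamma$ has none either, that is, $\tilde\gamma=\gamma$. The outcome is then $\gamma+\Ow_{m+N}$, and comparison with \eqref{first} gives $\gamma=\dd\partial^i\Phi^j$.
\end{proof}

\section{The polynomial Frobenius manifold}

We now draw the consequences of Proposition \ref{key}.

\begin{prop}\label{potential}
There is a unique polynomial $F$ of weight $2N+2$ with $\Phi^j=\mu_j\partial^jF$ for all $j$. It satisfies
\begin{equation}\label{coeffs}
g^{ij}=(\mu_i+\mu_j)(\partial^i\partial^jF)(t),\qquad
\Gamma^{ij}_k=\mu_j(\partial_k\partial^i\partial^jF)(t).
\end{equation}
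\end{prop}

\begin{proof}
Evaluate both sides of Proposition \ref{key} on the radial vector field of $\g$. The map $\nabla t^j$ is homogeneous of degree $\eta_j$, and the function $(\partial^i\Phi^j)(t)$ is homogeneous of degree $\eta_i+\eta_j$. So Euler's identity gives
\begin{equation}\label{radial}
\eta_j\,g^{ij}=(\eta_i+\eta_j)(\partial^i\Phi^j)(t).
\end{equation}
As $g^{ij}$ is symmetric, $\partial^i(\Phi^j/\mu_j)=\partial^j(\Phi^i/\mu_i)$. The $\partial^i$ are the partial derivatives in a linear coordinate system. Hence there is a unique polynomial $F$ without constant term such that $\partial^jF=\Phi^j/\mu_j$. By \eqref{lower} its weight is $(d_j+N)+(N+2-d_j)=2N+2$. The formulas \eqref{coeffs} restate \eqref{radial} and Proposition \ref{key}.
\end{proof}

\begin{thm}\label{wdvv}
The polynomial $F$ satisfies \textup{(F1)--(F3)}, with flat metric $A^{ij}=\bil{y^i}{y^j}$, with $\nu_i=d_i/N$, and with $d=\frac{\kappa-1}{\kappa+1}$.
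\end{thm}

\begin{proof}
(F1). We have $\bil{y^k}{y}=d_kP^k(y)=N\delta^k_r$, so the radial vector field of $\h'$ is $N\partial_r+u^k\partial_k$. Euler's identity for $T^j$ reads
\[
(N\partial_r+u^k\partial_k)T^j=d_jT^j .
\]
Its component of weight $d_j$ is $N\partial_r\Phi^j+u^j=d_ju^j$. Thus $\partial_r\partial^jF=u^j$, which says that $\partial_r\partial_i\partial_jF$ is the inverse of the matrix $\bil{y^i}{y^j}$.

(F2). The form $\omega^{ij}$ is closed by Proposition \ref{key}. Differentiating the first equality in \eqref{first} gives
\[
0=\dd\partial^nT^i\wedge\dd\partial_nT^j .
\]
By \eqref{taylor} and \eqref{lower}, the component of weight $\eta_i+\eta_j+N$ of this equation is
\[
0=\dd\partial^n\Phi^i\wedge\dd\partial_n\Phi^j
=\mu_i\mu_j\;\dd\partial^n\partial^iF\wedge\dd\partial_n\partial^jF .
\]
The coefficient of $\dd u^k\wedge\dd u^l$ is the WDVV equation.

(F3). Since $F$ has weight $2N+2$, we have $EF=(2+2/N)F$. Hence $d=1-2/N=\frac{\kappa-1}{\kappa+1}$.
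\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The $t^i$ are global polynomial coordinates on $Q'$. By Theorem \ref{wdvv}, $F(t)$ defines a polynomial Frobenius structure of degree $\frac{\kappa-1}{\kappa+1}$ on $Q'$. Its unit $\partial/\partial t^r$ is the vector field $a$, by Lemma \ref{shift}.

By Proposition \ref{limit}, the Drinfeld--Sokolov pencil admits a dispersionless limit, and the metric of the second bracket is $g^{ij}$. The polynomial $\partial^i\partial^jF$ has weight $\eta_i+\eta_j$, so \eqref{coeffs} says that $g^{ij}=E(\partial^i\partial^jF)$. This is the intersection form.

Finally, $\partial_r\partial^i\partial^jF=A^{ij}$, and $\mu_i+\mu_j=1$ whenever $A^{ij}\neq0$. By \eqref{coeffs}, adding $\lambda$ to $t^r$ adds $\lambda A^{ij}$ to $g^{ij}$ and leaves $\Gamma^{ij}_k$ unchanged. By Proposition \ref{limit}, the limit of the first bracket is therefore $A^{ij}\partial_x$, and its metric is the flat metric.
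\end{proof}

\subsection{Conclusions and remarks}

Since $\mu_i+\mu_j>0$, the two metrics determine $F$ through \eqref{coeffs}. This is the relation by which the potential is recovered from the pencil in \cite{Dinar}, so we obtain the same Frobenius manifold. The argument makes no case distinctions. In particular, it covers rank one and the repeated exponent in type $D_{2n}$.

The equation $\dd\omega^{ij}=0$ says that the Hessians of $t^i$ and $t^j$ commute. For Saito's flat invariants on a Cartan subalgebra, this can also be deduced from the second order equations in \cite{FS,FV}. Here it is proved first, and associativity follows from it.

As an illustration, take $\g=sl_4$ with the trace form, and scale $a$ so that $y^4=1$. In this example only, exponents denote powers of $y$. Write a point of $\h'$ as
\[
q=(1+\tfrac14\theta)\,y+\beta\,y^2+\alpha\,y^3,
\]
so that $\tr(\dd q)^2=2\,\dd\alpha\,\dd\theta+4\,\dd\beta^2$. The invariants
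\[
t^1=\tfrac18\tr q^2,\qquad t^2=\tfrac1{12}\tr q^3,\qquad t^3=\tfrac14\tr q^4-6(t^1)^2
\]
satisfy \eqref{taylor} with $(u^1,u^2,u^3)=(\alpha,\beta,\theta)$ and
\[
\Phi^1=\tfrac14\alpha\theta+\tfrac12\beta^2,\qquad
\Phi^2=\tfrac12\beta\theta+\alpha^2\beta,\qquad
\Phi^3=\tfrac38\theta^2+6\alpha\beta^2+\alpha^4 .
\]
Integrating $\Phi^j=\frac j4\partial^jF$ gives the familiar potential of type $A_3$,
\[
F=\tfrac12\alpha\theta^2+2\beta^2\theta+4\alpha^2\beta^2+\tfrac4{15}\alpha^5 .
\]

\end{document}
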